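# A Wronskian proof of the open book theorem for the spatial restricted three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreno and van Koert proved that the bounded regularized energy levels of the spatial circular restricted three-body problem carry open books whose pages are global hypersurfaces of section. We give a simpler proof. A time change turns the vertical motion into an equation $u''=-ku$ that is smooth through collisions. The open book is then given by one formula, and transversality is one Wronskian identity. We also prove the contact condition and determine the pages and the symplectic monodromy.

## 1. Introduction

Let $\mu\in[0,1]$ and $\nu=1-\mu$. Put $m=(-\nu,0,0)$, $e=(\mu,0,0)$, $r_m=|q-m|$ and $r_e=|q-e|$. The problem has symplectic form $\omega=dp\wedge dq$ and Hamiltonian
$$H=\tfrac12|p|^2-\frac{\mu}{r_m}-\frac{\nu}{r_e}+p_1q_2-p_2q_1 .$$
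Terms with zero mass are omitted throughout.

Let $c_1=H(L_1)$ and $c_2=H(L_2)$ be the first two Lagrange values. We use the classical description of the Moser-regularized levels $H=c$ [FvK]. For $c<c_1$ there is one compact component around each primary of positive mass. If $0<\mu<1$, these two components touch at the index-one critical point $L_1$ when $c=c_1$, and they form one compact component for $c_1<c<c_2$. We write $\Sigma_c$ for any of these components. The planar problem $B\subset\Sigma_c$ is the closure of $\{q_3=p_3=0\}$.

A *global hypersurface of section* is a compact oriented hypersurface with invariant boundary, whose interior is positively transverse to the flow and is met, in forward and in backward time, by every orbit outside the boundary.

Put
$$F=\frac{\mu}{r_m^3}+\frac{\nu}{r_e^3},\qquad \rho=F^{-1/3},\qquad X=\rho X_H,\qquad z=q_3,\qquad u=-\rho p_3 .$$
For functions on phase space, a prime denotes differentiation along $X$. For a constant $K$, define
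$$\boxed{\ \Theta=(u'+Kz+K^2\rho z)+iu,\qquad \theta=\arg\Theta .\ }\tag{1}$$

**Theorem A.** *Let $\mu\in[0,1]$, and let $c<c_1$ or $c_1<c<c_2$. For large $K$, the map $\theta$ is an open book on $\Sigma_c$ with binding $B$. Every page $P_\theta$, $\theta\in S^1$, is a global hypersurface of section. The return time and the return map extend smoothly to $B$. For $c<c_1$, in Moser coordinates, $P_0$ and $P_\pi$ are the halves $\eta_3\ge0$ and $\eta_3\le 0$ of $\{\xi_3=0\}$.*

**Theorem B.** *For $c<c_1$, the level $\Sigma_c$ is of contact type, and this open book supports its contact structure. If $0<\mu<1$, the same holds for $c_1<c<c_1+\varepsilon$, for some $\varepsilon>0$. The abstract contact open books are*
$$\mathbf{OB}(D^*S^2,\tau^2)\quad\text{below }c_1,\qquad \mathbf{OB}(D^*S^2\natural D^*S^2,\tau_1^2\tau_2^2)\quad\text{above }c_1,$$
*where $\tau,\tau_1,\tau_2$ are the positive Dehn–Seidel twists along the zero sections. The binding is $\mathbb RP^3$ for $c<c_1$ and $\mathbb RP^3\#\mathbb RP^3$ for $c_1<c<c_2$.*

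**Previous work.** Apart from formula (1), these theorems are due to Moreno and van Koert [MvK], and theirs is the only proof I know of. They interpolate between a "physical" and a "geodesic" open book near the collisions and estimate the regularized vector field in three regions. A separate Hessian computation extends the return map to the boundary. (Cho and Lee [CL] later used the same extension criterion for geodesic flows.) They obtain the monodromy by gluing Lefschetz fibrations. They quote the contact condition from Cho, Jung and Kim [CJK], who build on the planar result of Albers, Frauenfelder, van Koert and Paternain [AFKP].

**What is new.**

- Formula (1) and identity (4) below replace the first- and second-order estimates in §§6–9 of [MvK]. The proof of Theorem A uses no cutoff, never computes the regularized vector field, and treats both energy ranges at once.
- The contact condition is reduced to the concavity of one function of one variable and a soft gluing argument. No estimate from [AFKP] or [CJK] is used.
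- The monodromy is read off from the round sphere and from the quadratic part of $H$ at $L_1$, without Lefschetz fibrations.

**Borrowed ideas.** The choice of binding and the use of $F>0$ come from [MvK]. The time change is of Sundman type, and for the Kepler problem the resulting linear equation is classical [SS]. Blowing up the binding goes back to Fried [Fr] and is also used in [MvK]. The radial and linear Liouville fields and the monotonicity argument in §4 follow [AFKP]. In §5 we use the general theory of contact open books [DGZ, G, vK] and Weinstein handles [W].

## 2. Moser's chart

By symmetry, it suffices to describe the primary $m$, with $\mu>0$. Write $r=r_m$. On
$$T^*S^3=\{(\xi,\eta)\in\mathbb R^4\times\mathbb R^4:\ |\xi|=1,\ \xi\cdot\eta=0\}$$
write $\xi=(\xi_0,\vec\xi)$ and $\eta=(\eta_0,\vec\eta)$. Moser's chart [Mo] is
$$p=-\frac{\vec\xi}{1-\xi_0},\qquad q-m=\eta_0\vec\xi+(1-\xi_0)\vec\eta .$$
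It satisfies $r=(1-\xi_0)|\eta|$, and it identifies the primitive $\lambda_m=-(q-m)\cdot dp$ of $\omega$ with $\eta\cdot d\xi$. The regularized level is the zero set of
$$E=r(H-c)=\tfrac12(1+\xi_0)|\eta|-\mu-r\Big(c+\frac{\nu}{r_e}\Big)+|\eta|(\xi_2q_1-\xi_1q_2).$$
Up to a positive time change, the regularized flow is that of $X_E=rX_H$.

On the fibre $\xi_0=1$ we have $E=|\eta|-\mu$. Hence the level is smooth along the collision sphere $C=\{\xi_0=1,\ |\eta|=\mu\}$, and $\vec\xi$ restricts to a submersion on the level near $C$.

The function $\rho/r=(\mu+\nu r^3/r_e^3)^{-1/3}$ is smooth and positive. So $X=(\rho/r)X_E$ is smooth on $\Sigma_c$ and generates the regularized flow. With $a=|\eta|\rho/r>0$, we have
$$\rho=a(1-\xi_0),\qquad u=a\xi_3,\qquad z=\eta_0\xi_3+(1-\xi_0)\eta_3 .\tag{2}$$
Thus $\rho$, $u$, $z$ and $\Theta$ are smooth on all of $\Sigma_c$.

## 3. Proof of Theorem A

**Lemma 1.** *On $\Sigma_c$ we have*
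$$z'=-u,\qquad \rho u'-\rho'u=z,\qquad u''=-ku,\tag{3}$$
*where $k$ is a smooth function. The map $(u,u')$ vanishes exactly on $B$, and it vanishes transversely.*

*Proof.* Away from collisions, Hamilton's equations give $\dot z=p_3$ and $\dot p_3=-z/\rho^3$. Hence $z'=-u$ and $(u/\rho)'=z/\rho^2$. These are the first two identities, and they extend to the collisions by continuity. Differentiating the second gives
$$\rho u''=(\rho''-1)u .$$
So away from collisions we take $k=(1-\rho'')/\rho$. There $u=-\rho p_3$ and $u'=q_3/\rho-\rho'p_3$, so $(u,u')$ is obtained from $(q_3,p_3)$ by a smooth invertible matrix.

Near $C$, the set $\{u=0\}=\{\xi_3=0\}$ is a regular hypersurface in which $C$ is nowhere dense. On this hypersurface, off $C$, the identities above and (2) give
$$u''=0,\qquad u'=z/\rho=\eta_3/a .$$
By continuity, the smooth functions $u''$ and $u'-\eta_3/a$ vanish on the whole hypersurface. They are therefore smooth multiples of $\xi_3$. So $k$ extends smoothly across $C$, and $(u,u')$ is obtained from $(\xi_3,\eta_3)$ by a smooth invertible triangular matrix.

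Finally, the equations of $\Sigma_c$ are even in the pair $(q_3,p_3)$, respectively $(\xi_3,\eta_3)$. The two corresponding coordinate vectors are thus tangent to $\Sigma_c$ along $B$. This gives transversality. ∎

By compactness we can choose $K\ge0$ with $k+K>0$ on $\Sigma_c$. By (3), the real part of $\Theta$ is
$$v=(1+K\rho+K^2\rho^2)\,u'-(K+K^2\rho)\rho'\,u .$$
The coefficient of $u'$ is positive. Hence $\Theta$ also vanishes exactly on $B$, and transversely. On $\{\xi_3=0\}$ the sign of $v$ is that of $\eta_3$, which identifies $P_0$ and $P_\pi$.

Consider the Wronskian $W(\ell)=\ell u'-\ell'u$, which is linear in $\ell$. By (3),
$$W(u')=u'^2+ku^2,\qquad W(z)=zu'+u^2,\qquad W(\rho z)=z^2+\rho u^2 .$$
Since $|\Theta|^2\theta'=W(v)$, we obtain
$$\boxed{\ |\Theta|^2\,\theta'=\tfrac34u'^2+\big(\tfrac12u'+Kz\big)^2+(k+K+K^2\rho)\,u^2 .\ }\tag{4}$$
By compactness, the right side is at least $\kappa|\Theta|^2$ for some $\kappa>0$. Thus $\theta'\ge\kappa$ on $\Sigma_c\setminus B$.

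In particular $\theta$ has no critical points. Since $\Theta$ vanishes transversely, Ehresmann's theorem shows that $\theta$ is an open book. The binding is invariant because $u''=-ku$. Every other orbit crosses every page positively within time $2\pi/\kappa$, both forward and backward. So every page is a global hypersurface of section.

It remains to treat the boundary. By Lemma 1, $\Theta'=A\Theta$ for a smooth real $2\times2$ matrix function $A$. Take a tubular neighbourhood $B\times D^2$ with disc coordinate $\Theta$, and pass to polar coordinates. This replaces $\Sigma_c$ by a compact manifold $\widehat\Sigma_c$ with boundary $B\times S^1$, fibred by the closed pages. The equations
$$|\Theta|'=|\Theta|\,\langle Ae^{i\theta},e^{i\theta}\rangle,\qquad \theta'=\langle Ae^{i\theta},ie^{i\theta}\rangle$$
show that $X$ is smooth on $\widehat\Sigma_c$ and tangent to its boundary. By continuity, $\theta'\ge\kappa$ there too. The implicit function theorem gives a smooth positive return time $T$ on each closed page. The return map $f(x)=\varphi_{T(x)}(x)$, where $\varphi_t$ is the flow of $X$, is therefore smooth up to $B$. On $B$ it moves points forward along the planar flow. This proves Theorem A. ∎

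**Remark.** The proof used only the following: compactness of the regular level, the reflection symmetry, the restriction of $E$ to the collision fibre, and the equations $\dot q_3=p_3$, $\dot p_3=-Fq_3$, where $F>0$ and $r^3F$ is smooth and positive in each Moser chart. In particular, the collision hypothesis (A4) of [MvK] is unnecessary. The function $k$ depends smoothly on any parameters, so one $K$ serves a compact family.

## 4. The contact condition

We need a primitive $\lambda$ of $\omega$ near $\Sigma_c$ with $\lambda(X)>0$. If $Z$ is its Liouville field, defined by $\iota_Z\omega=\lambda$, then $\lambda(X_H)=ZH$.

### 4.1. Up to the first critical value

Write $H=\frac12|\dot q|^2+U(q)$, where $\dot q=(p_1+q_2,\ p_2-q_1,\ p_3)$. Since $\mu r_m^2+\nu r_e^2=|q|^2+\mu\nu$,
$$U=\mu g(r_m)+\nu g(r_e)+\tfrac12q_3^2+\tfrac12\mu\nu,\qquad g(t)=-\frac1t-\frac{t^2}2 .$$
On the segment from $m$ to $e$ this equals
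$$h(r)=\mu g(r)+\nu g(1-r)+\tfrac12\mu\nu .$$
Since $g''<-1$, we have $h''<-1$. Let $d$ be the critical point of $h$. It is the distance from $m$ to the first Lagrange point, and $h(d)=c_1$. (For $\mu=1$ we have $d=1$.)

**Lemma 2.** *For $c\le c_1$, we have $\lambda_m(X)>0$ on the regularized set $\{H=c,\ r<d\}$.*

*Proof.* The function $g'(t)=t^{-2}-t$ is decreasing, and for $0<r<1$
$$g'(1-r)+g'(1+r)=(1-r)^{-2}+(1+r)^{-2}-2>0 .$$
As $1-r\le r_e\le1+r$, it follows that $|g'(r_e)|\le g'(1-r)$, with equality only on the segment. Along a ray from $m$ we have $|\partial_rr_e|\le1$ and $\partial_r(q_3^2)\ge0$. Also $U-h(r)\to0$ as $r\to0$. Hence, for $0<r\le d$,
$$\partial_rU\ge h'(r),\qquad U\ge h(r).\tag{5}$$
If $\nu>0$, both inequalities are strict off the segment.

On $(0,d)$ we have $h'>0$ and $(h'^2+2h)'=2h'(h''+1)<0$. Therefore
$$h'(r)^2>2(c_1-h(r))\ge2(c-U)=|\dot q|^2 .$$
The Liouville field of $\lambda_m$ is $Z_m=(q-m)\cdot\partial_q$, and $|Z_m\dot q|\le r$. So
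$$Z_mH\ \ge\ r\,(\partial_rU-|\dot q|)\ \ge\ r\,(h'(r)-|\dot q|)\ >\ 0 .$$
On $C$ we have $\lambda_m(X_E)=\eta\cdot\partial_\eta E=\mu>0$. ∎

Let $c<c_1$. A ray in a fibre of $T^*S^3$ over $\xi_0\neq1$ consists of a fixed $p$ and a ray of positions $q$ starting at $m$. Along it, $H$ starts at $-\infty$ and, by (5), exceeds $c$ at $r=d$. By Lemma 2 it crosses $c$ exactly once in between, and transversely. Thus $\Sigma_c$ is fibrewise star-shaped. In particular $B\cong S^*S^2=\mathbb RP^3$.

Passing the index-one critical point $L_1$ joins the two planar components by a connected sum. So $B\cong\mathbb RP^3\#\mathbb RP^3$ for $c_1<c<c_2$.

### 4.2. Across the first critical value

Let $0<\mu<1$ and $F_0=F(L_1)$. In the coordinates $(x,y)=(q,p)-L_1$, the quadratic part of $H$ is
$$H_2=\tfrac12|y|^2+y_1x_2-y_2x_1+\tfrac12F_0(-2x_1^2+x_2^2+x_3^2).$$
The equation $h'(d)=0$ reads $\mu d^{-2}-d=\nu((1-d)^{-2}-1)$, so $\mu/d^3>1$. By symmetry $\nu/(1-d)^3>1$. Hence $F_0>2$.

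Let $\lambda_0$ be the primitive of $\omega$ with Liouville field
$$Z_0=-\tfrac12x_1\partial_{x_1}+\tfrac32y_1\partial_{y_1}+\tfrac12\sum_{i=2,3}(x_i\partial_{x_i}+y_i\partial_{y_i}).$$
Since $F_0>2$, the form
$$Z_0H_2=F_0x_1^2+\big(\tfrac32y_1^2+2y_1x_2+\tfrac12F_0x_2^2\big)+\tfrac12(y_2^2+y_3^2+F_0x_3^2)$$
is positive definite. So $\lambda_0(X)>0$ on $D\setminus\{L_1\}$ for a small ball $D$ around $L_1$.

**Lemma 3.** *Near $\Sigma_{c_1}$ there is a primitive $\lambda$ of $\omega$ that equals $\lambda_0$ near $L_1$ and satisfies $\lambda(X)>0$ on $\Sigma_c\setminus\{L_1\}$ for all $c$ close to $c_1$.*

*Proof.* By the strict form of (5), the lobe $\Sigma^m$ of $\Sigma_{c_1}$ around $m$ meets $\{r=d\}$ only at $L_1$. So Lemma 2 applies on $\Sigma^m\setminus\{L_1\}$.

On $D$ write $\lambda_0-\lambda_m=dG$ with $G(L_1)=0$. Choose a bump function $\chi:D\to[0,1]$ equal to $1$ near $L_1$. Choose $j:\mathbb R\to[-\delta,\delta]$ with $0\le j'\le1$ and $j(t)=t$ near $0$. The form
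$$\lambda_m+d\big(\chi\, j(G)\big)=\big(1-\chi j'(G)\big)\lambda_m+\chi j'(G)\,\lambda_0+j(G)\,d\chi$$
equals $\lambda_0$ near $L_1$ and $\lambda_m$ outside $D$.

The first two terms on the right form a convex combination, so their sum is positive on $X$ along $\Sigma^m\setminus\{L_1\}$. On the compact set $\Sigma^m\cap\operatorname{supp}d\chi$, it has a positive lower bound independent of $\delta$. The last term is $O(\delta)$. So the whole form is positive on $X$ for small $\delta$.

Do the same on the other lobe. The lobes meet only at $L_1$, and near $L_1$ both forms equal $\lambda_0$, so they glue. Positivity on nearby levels holds near $L_1$ by the choice of $\lambda_0$, and elsewhere by compactness. ∎

Put $\alpha=\lambda_m|_{\Sigma_c}$ below $c_1$ and $\alpha=\lambda|_{\Sigma_c}$ slightly above $c_1$. The field $X$ spans $\ker d\alpha$ and $\alpha(X)>0$, both on $\Sigma_c$ and on $B$. So $\alpha$ and $\alpha_B=\alpha|_B$ are contact forms. Since $\theta'>0$, the form $d\alpha$ is positive symplectic on the open pages. Since $B$ is connected, Stokes' theorem shows that $\alpha_B$ orients it as the boundary of a page. Thus the open book supports $\ker\alpha$.

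## 5. Pages and monodromy

### 5.1. Reading off the abstract open book

We recall the general construction. On a closed page $P$ of a supporting open book, the kernel of $\alpha\wedge d\alpha$ near $B$ is a line field transverse to $B$. In the interior it is spanned by the Liouville field of $\alpha|_P$. If $b$ denotes projection to $B$ along this line field, then
$$\alpha|_P=e^s\,b^*\alpha_B$$
for a function $s$ that vanishes on $B$. In the interior, $s$ has negative derivative in the inward direction, because $d\alpha$ is positive symplectic. This gives *canonical* coordinates $(s,b,\theta)$ on a punctured neighbourhood of $B$. With $s$ as collar coordinate, $P$ is a Liouville domain.

A *monodromy field* is a vector field $Y$ on the complement of $B$ such that $d\theta(Y)=1$, its flow preserves the symplectic forms of the pages, and $Y=\partial_\theta$ near $B$. Such fields exist: $\partial_\theta-X/\theta'$ is the pagewise Hamiltonian field of $\alpha(\partial_\theta)$, and we can cut this function off. They form a convex set. The time-$2\pi$ map of $Y$ is the monodromy $\phi$.

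The construction works in smooth families. So the pair $(P_0,\phi)$, up to deformation, is unchanged along a family of supporting open books. It is the usual abstract contact open book. Indeed, every adapted form can be deformed through adapted forms to one of the shape $h_1(\varrho)\alpha_B+h_2(\varrho)d\theta$ near the binding, with $\varrho$ a radial coordinate [DGZ, Prop. 3.1; Prop. 2 in the arXiv version]. For such a form, the construction above is the usual definition.

### 5.2. Below the first critical value

For $0<\gamma\le1$, consider
$$\gamma^2H(m+\gamma^2q,\ p/\gamma)=\tfrac12|p|^2-\frac{\mu}{|q|}+\gamma\nu p_2-\frac{\gamma^2\nu}{|\gamma^2q+m-e|}+\gamma^3(p_1q_2-p_2q_1).$$
The component around the origin of its level $c$ is a rescaled copy of $\Sigma_{c/\gamma^2}$. Since $c/\gamma^2\le c<c_1$, it is fibrewise star-shaped. The right side extends smoothly to $\gamma=0$, where it is the Kepler Hamiltonian. By the formula for $E$, the negative Kepler levels are star-shaped too.

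We thus obtain a smooth family of star-shaped hypersurfaces in $T^*S^3$, which we continue by moving $(\mu,c)$ to $(1,-\frac12)$. By the Remark in §3, formula (1) gives a smooth family of supporting open books.

At the end of this family $E=|\eta|-1$, and $\varphi_t$ is the geodesic flow of the round $S^3$. Here $u=\xi_3$, $u'=\eta_3$ and $k=1$. We may therefore decrease $K$ to $0$, so that
$$\Theta=\eta_3+i\xi_3,\qquad \Theta\circ\varphi_t=e^{it}\Theta .$$
Forgetting $\eta_3$ identifies the Liouville domain $P_0$ with $D^*S^2$.

Let $\sigma_t$ be the unit-speed geodesic flow on $T^*S^2$ minus the zero section. Let $\beta=\beta(|\eta|)$ on $T^*S^2$ be nondecreasing, equal to $0$ for $|\eta|\le\frac13$ and to $1$ for $|\eta|\ge\frac23$. Then $\psi_t=\sigma_{-t\beta}$ is a Hamiltonian flow.

Both $\sigma_t$ and $\varphi_t:P_0\to P_t$ act on collar coordinates by $(s,b)\mapsto(s,\varphi_t(b))$. Hence the maps $\varphi_t\circ\psi_t:P_0\to P_t$ are the flow of a monodromy field. Since $\varphi_{2\pi}$ and $\sigma_{2\pi}$ are the identity,
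$$\phi=\psi_{2\pi}=\sigma_{2\pi(1-\beta)}=\tau^2 .$$
Here $\tau=\sigma_{\pi(1-\beta)}$, extended by the antipodal map on the zero section, is by definition the positive Dehn–Seidel twist.

### 5.3. Above the first critical value

Fix one $K$ for all $c$ near $c_1$. This is possible because $k=(1-\rho'')/\rho$ is smooth at $L_1$ too. We first make the open book linear near $L_1$.

Use the coordinates $\zeta=(x_1,x_2,y_1,y_2)$ and $w=\sqrt{F_0}\,x_3-iy_3$. Then
$$H_2=H_2(\zeta,0)+\tfrac12|w|^2,\qquad X_{H_2}w=i\sqrt{F_0}\,w,$$
and $\lambda_0$ is invariant under rotation of $w$. Since $\rho'(L_1)=0$, the linear parts of $v$ and $u$ at $L_1$ are positive multiples of $x_3$ and $-y_3$. Multiplying $v$ and $u$ by positive constants only relabels the pages. So we may assume that the linear part of $\Theta$ is $w$.

Let $D_\delta$ be the ball $|(\zeta,w)|<\delta$. Let $\chi$ be a radially nonincreasing bump function on $D_1$ that equals $1$ on $D_{1/2}$, and put $\chi_\delta=\chi(\cdot/\delta)$. For $t\in[0,1]$ define
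$$H_t^\pm=H-c_1-t\chi_\delta\,(H-c_1-H_2)\mp\delta^3(1-t+t\chi_{\delta/4}),\qquad \Theta_t=\Theta-t\chi_\delta\,(\Theta-w).$$
Outside $D_\delta$, the set $\{H_t^\pm=0\}$ is a level of $H$ near $c_1$ and $\Theta_t=\Theta$. So (4) and Lemma 3 apply there.

Rescale $D_\delta$ to the unit ball, and divide $H_t^\pm$ by $\delta^2$ and $\Theta_t$ by $\delta$. As $\delta\to0$, these functions converge in $C^\infty$ to $H_2$ and $w$, uniformly in $t$. They are respectively even and odd in $w$. For small $\delta$, this has three consequences on the ball.

1. $Z_0H_t^\pm$ vanishes to second order at the origin and is $C^2$-close to $Z_0H_2$. So it is positive away from the origin, and the origin does not lie on $\{H_t^\pm=0\}$.
2. $\Theta_t$ vanishes exactly where $w=0$, and it does so transversely on $\{H_t^\pm=0\}$.
3. $\operatorname{Im}(\overline{\Theta_t}\,X_{H_t^\pm}\Theta_t)$ vanishes to second order along $w=0$ and is $C^2$-close to $\sqrt{F_0}\,|w|^2$. So it is positive for $w\ne0$.

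We therefore have two smooth families of supporting open books. They lead from the bounded levels $H=c_1\pm\delta^3$ to hypersurfaces $\Sigma^\pm\subset\{H_1^\pm=0\}$. By §5.2, $\Sigma^-$ consists of two copies of $\mathbf{OB}(D^*S^2,\tau^2)$.

The open books $\Sigma^+$ and $\Sigma^-$ coincide outside $D_{\delta/4}$. In $D_{\delta/2}$ they are given by
$$H_2(\zeta,0)+\tfrac12|w|^2=\pm\delta^3\chi_{\delta/4},\qquad \alpha=\lambda_0,\qquad\theta=\arg w .$$
There $H_1^\pm$ increases strictly with $|w|$, by item 3, and the $w$-part of $\lambda_0$ vanishes on each page. So $\zeta$ identifies this part of each page with a region in $(\mathbb R^4,\lambda_0)$.

Consequently, each page of $\Sigma^+$ is the corresponding page of $\Sigma^-$ together with the region of $\mathbb R^4$ between the two hypersurfaces $H_2=\pm\delta^3\chi_{\delta/4}$. These hypersurfaces are transverse to $Z_0$, agree outside a small ball, and enclose the index-one zero of $Z_0$. This region is a Weinstein $1$-handle [W]. It joins the two components, since the binding of $\Sigma^+$ is connected. So the page is $D^*S^2\natural D^*S^2$.

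In $D_{\delta/2}$, rotation of $w$ preserves $\Sigma^\pm$ and $\alpha$, and it fixes the bindings pointwise. Since the collar coordinates are canonical, its generator equals $\partial_\theta$ near either binding. Take a monodromy field for $\Sigma^-$, transport it by the inclusions of the pages, and extend it over the handles by the generator of the rotation. The result is a monodromy field for $\Sigma^+$. So the new monodromy is the old one extended by the identity, namely $\tau_1^2\tau_2^2$.

The open books for $c_1<c<c_1+\varepsilon$ form a smooth family, so they all have this type. This proves Theorem B. ∎

## 6. Complement: the return map

This section is not needed for Theorems A and B. It records what the same construction gives for the return map $f$ of $P_0$, which is also studied in [MvK].

**Corollary.** *Let $c<c_1$, and let $V\subset T^*S^2$ be the star-shaped domain bounded by $B$. The map $\Pi:P_0\to V$ that forgets $\eta_3$ is a homeomorphism. It identifies $(\operatorname{int}P_0,\alpha)$ with $(\operatorname{int}V,\eta\cdot d\xi)$, so the completed page is the standard $T^*S^2$. The map $f$ is exact symplectic. It is Hamiltonian if the boundary is allowed to move: there is a smooth family of maps $P_0\to T^*S^2$ from $\Pi$ to $\Pi\circ f$ that restricts to a Hamiltonian isotopy of embeddings of the interior.*

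*Proof.* On $P_0$, the variable $\eta_3$ enters $H$ only through $q_3=(1-\xi_0)\eta_3$, and $H$ increases strictly with $q_3\ge0$. Over $\xi_0=1$ the page is a hemisphere. So $\Pi$ is bijective. It pulls $\eta\cdot d\xi$ back to $\alpha$, and hence is a diffeomorphism of the interiors.

We have $\iota_X(\alpha\wedge d\alpha^2)=\alpha(X)\,d\alpha^2$, and $\theta'>0$ on all of $\widehat\Sigma_c$. So $d\alpha^2$ vanishes exactly to first order at the boundary of each page. Hence $s$ vanishes exactly to second order, and $(\sqrt{-s},b,\theta)$ are smooth coordinates near $\partial\widehat\Sigma_c$. A monodromy field $Y$ is therefore smooth on $\widehat\Sigma_c$ and tangent to its boundary. The return maps of the convex combinations of $X/\theta'$ and $Y$ give a symplectic isotopy from $f$ to $\phi$, smooth up to $B$.

Along the deformation of §5.2, all the pages $P_0$ are star-shaped domains in $T^*S^2$, by the first paragraph. So $\phi$, extended by the identity, is symplectically isotopic in $T^*S^2$ to $\tau^2=\psi_{2\pi}$. The flow $\psi_t$ joins this map to the identity. Since $H^1(P_0;\mathbb R)=0$, all these maps are exact and all these isotopies are Hamiltonian. ∎
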